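\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Ross and Witt Nystr\"om showed that a solution to the complex Homogeneous Monge-Amp\`ere Equation on $\mathbb P^1\times\mathbb D$ with regular boundary data can be completely degenerate on an open set. We prove their theorem using only a square root and the maximum principle in one variable. The same idea gives complete degeneration on every compact K\"ahler manifold.
\end{abstract}

\title[A Short Proof that Maximal Rank Fails]{A Short Proof that Maximal Rank Fails for the\\ Complex Homogeneous Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
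\maketitle

\section{Introduction}

Consider a compact K\"ahler manifold $(X,\omega)$ of dimension $n\ge 1$, with a smooth family of K\"ahler potentials $(\phi_\tau)$ indexed by the boundary of the unit disc $\mathbb D$. Write $\pi\colon X\times\overline{\mathbb D}\to X$ for the projection. The Dirichlet problem for the complex Homogeneous Monge-Amp\`ere Equation (HMAE) is
\begin{align}\label{eq:hmae}
\Phi(\cdot,\tau)&=\phi_\tau\quad\text{for }\tau\in\partial\mathbb D,\\
\pi^*\omega+dd^c\Phi&\ge 0,\nonumber\\
(\pi^*\omega+dd^c\Phi)^{n+1}&=0,\nonumber
\end{align}
and it has exactly one weak solution $\Phi$. The \emph{maximal rank problem} is to decide whether $\omega+dd^c\Phi(\cdot,\tau)$, which is strictly positive for $\tau$ on the boundary, must stay so in the interior. In this note we give a short proof of the following negative answer.

\begin{theorem}[Ross--Witt Nystr\"om \cite{RWRank}]\label{thm:imprecise}
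For a suitable smooth family of K\"ahler potentials on $(\mathbb P^1,\omega_{FS})$, the current $\pi^*\omega_{FS}+dd^c\Phi$ vanishes identically on a non-empty open subset of $\mathbb P^1\times\mathbb D$.
\end{theorem}

What Ross and Witt Nystr\"om actually prove is that this happens for every member of a class of boundary data attached to arcs in the plane. That statement is Theorem \ref{thm:precise} below, and we prove it in full in Section \ref{sec:main}. The idea is to apply the maximum principle first along straight lines, which shows that $\Phi$ agrees with an obvious subsolution on a real cone over the arc. We may then apply it again along curves that end on this cone instead of on $\mathbb P^1\times\partial\mathbb D$. Any non-constant bounded holomorphic function on the complement of the arc supplies enough such curves to fill an open set.

Section \ref{sec:discussion} explains how this relates to the original argument. It also contains a second proof of Theorem \ref{thm:imprecise}, with a single use of the maximum principle, which works on any compact K\"ahler manifold (Theorem \ref{thm:general}).

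\subsection{Comparison with other work}
The question of maximal rank for the HMAE was raised by Guan-Phong \cite{GuanPhong}; more history can be found in \cite[Section 1.1]{RWRank}. The direct proof in \cite{RWRank} first computes an envelope with prescribed Lelong number. It then passes to a second Dirichlet problem with a logarithmic pole, solves this along the graph of the Riemann map of the complement of the arc, spreads the result over an open set using circle invariance and the maximum principle, and transforms back. A second proof in \cite{RWRank}, like the account in the survey \cite{RWSurvey}, goes through the Hele-Shaw flow. We keep from \cite{RWRank} the lower barrier $-\ln(1+|w|^2)$ and the idea of comparing with it along holomorphic curves. We do not need Lelong numbers, the singular Dirichlet problem, circle invariance of the solution, the Riemann mapping theorem, or the fact that the complement of an arc is simply connected.

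Degeneration has recently been found over the annulus too, that is, for geodesic segments. Xiao-Yao \cite{XiaoYao} obtain rank $n-1$ on an open set for any compact K\"ahler manifold by inserting a model into a coordinate ball, and Guo-Sheng \cite{GuoSheng} obtain isolated fibrewise zeros on Riemann surfaces. Both papers compare along holomorphic curves, and Guo-Sheng add a non-negative correction to a semipositive model, as we do in our examples. Their theorems concern a different boundary value problem and do not contain Theorem \ref{thm:precise}.

Our Proposition \ref{prop:max} is close to classical results on polynomial hulls, although we do not use them. In particular the hull of a circled non-pluripolar compact set contains a ball about the origin (see Alexander \cite{Alexander}), and hulls with convex fibres over the circle are filled by analytic graphs (Alexander-Wermer \cite{AlexanderWermer}, S\l odkowski \cite{Slodkowski}). Lemma \ref{lem:g} is the standard reason that an arc has positive analytic capacity. The discs in Theorem \ref{thm:general} are homogenised Joukowski maps, familiar from the study of extremal functions of real convex sets \cite{Baran}.

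\section{Main Theorem}\label{sec:main}

\subsection{Notation}
Let $z$ and $w=1/z$ be the usual coordinates on $\mathbb P^1$, defined on charts $\mathbb C_z$ and $\mathbb C_w$. We work in $\mathbb C_w$, where
$$\omega_{FS}=dd^c\rho\quad\text{with}\quad\rho(w):=\ln(1+|w|^2).$$
The symbol $\infty$ refers to the point $w=\infty$. An \emph{arc} is the image of a smooth injective map $[0,1]\to\mathbb C$.

A \emph{subsolution} of \eqref{eq:hmae} is an upper-semicontinuous function $\psi\colon X\times\overline{\mathbb D}\to[-\infty,\infty)$ that is $\pi^*\omega$-plurisubharmonic on $X\times\mathbb D$ and satisfies $\psi(\cdot,\tau)\le\phi_\tau$ for $|\tau|=1$. All we need to know about the weak solution is its standard Perron description \cite[Section 4.1]{RWSurvey}: it is the largest subsolution, it is continuous on $X\times\overline{\mathbb D}$, and it attains the boundary data.

\subsection{Statement of the Main Theorem}

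\begin{theorem}[{\cite[Theorem 2.1]{RWRank}}]\label{thm:precise}
Let $\phi\in C^\infty(\mathbb P^1)$ have the following properties:
\begin{enumerate}
\item $\omega_{FS}+dd^c\phi>0$;
\item $\phi+\rho\ge 0$ on $\mathbb C_w$, and the zero set of $\phi+\rho$ is an arc $\gamma$.
\end{enumerate}
Let $\Phi$ solve \eqref{eq:hmae} with boundary data $\phi_\tau(z):=\phi(\tau z)$. Then $\Phi=-\rho$ on a non-empty open set $S\subset\mathbb C_w\times\mathbb D$, and consequently
$$(\pi^*\omega_{FS}+dd^c\Phi)|_S=0.$$
\end{theorem}

\subsection{A bounded function off the arc}

\begin{lemma}\label{lem:g}
For any arc $\gamma\subset\mathbb C$ there is a holomorphic function $g\colon\mathbb P^1\setminus\gamma\to\mathbb D$ that vanishes at $\infty$ and nowhere else.
\end{lemma}

\begin{proof}
Let $\gamma$ run from $a$ to $b$, and put $m=(a+b)/2$. The function
$$s(x):=(x-a)\exp\left(\frac12\int_\gamma\frac{dy}{y-x}\right)$$
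is a holomorphic square root of $(x-a)(x-b)$ on $\mathbb C\setminus\gamma$, with $s(x)/x\to1$ at infinity. Since
$$(x-m-s)(x-m+s)=\tfrac14(a-b)^2\neq0,$$
the function $x-m-s$ has no zeros in $\mathbb C\setminus\gamma$ and tends to $0$ at infinity. It is bounded on bounded sets, as $|s|^2=|x-a||x-b|$. So a small positive multiple of it will do.
\end{proof}

\subsection{The maximum principle, twice}
Fix any $g$ as in Lemma \ref{lem:g}.

\begin{proposition}\label{prop:max}
Let $u\ge0$ be continuous on $\mathbb C\times\overline{\mathbb D}$ and plurisubharmonic on $\mathbb C\times\mathbb D$. Suppose that $u(\tau x,\tau)=0$ for $x\in\gamma$ and $|\tau|=1$. Then $u(\tau x,\tau)=0$ also holds
\begin{enumerate}
\item[(i)] for $x\in\gamma$ and $|\tau|\le1$;
\item[(ii)] for $x\in\mathbb C\setminus\gamma$ and $|\tau|<|g(x)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in\gamma$, the non-negative subharmonic function $\tau\mapsto u(\tau x,\tau)$ vanishes on $\partial\mathbb D$, hence on $\overline{\mathbb D}$. This is (i).

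For $\lambda\in\mathbb D$ set
$$v(x):=u\bigl(\lambda g(x)x,\ \lambda g(x)\bigr).$$
Because $g(\infty)=0$, the function $xg(x)$ is holomorphic at $\infty$, so $v$ is subharmonic on all of $\mathbb P^1\setminus\gamma$. If $x_0\in\gamma$, then $(\lambda g(x)x,\lambda g(x))$ lies within distance $|x-x_0|$ of the point $(\lambda g(x)x_0,\lambda g(x))$, at which $u$ vanishes by (i). As $u$ is uniformly continuous on compact sets, $v(x)\to0$ when $x\to x_0$. The maximum principle gives $v\equiv0$. For $(x,\tau)$ as in (ii), take $\lambda=\tau/g(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}
In the coordinate $w$ the boundary data are $\phi(w/\tau)$. The function $-\rho=\ln|z|^2-\ln(1+|z|^2)$ is $\omega_{FS}$-subharmonic on $\mathbb P^1$, and for $|\tau|=1$ we have $-\rho(w)=-\rho(w/\tau)\le\phi(w/\tau)$. Hence $-\rho$ is a subsolution, and so
$$u:=\Phi+\rho\ge0\quad\text{on }\mathbb C_w\times\overline{\mathbb D}.$$
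This function is continuous, and plurisubharmonic in the interior. For $x\in\gamma$ and $|\tau|=1$ it satisfies $u(\tau x,\tau)=\phi(x)+\rho(x)=0$. By Proposition \ref{prop:max} it vanishes on the non-empty open set
$$S:=\{(w,\tau):\ \tau\ne0,\ w/\tau\in\mathbb C\setminus\gamma,\ |\tau|<|g(w/\tau)|\}.$$
Thus $\pi^*\omega_{FS}+dd^c\Phi=dd^cu=0$ on $S$.\qed

\subsection{An explicit potential}\label{sec:example}
To deduce Theorem \ref{thm:imprecise} we need one potential to which Theorem \ref{thm:precise} applies. The following is a variant of the example in \cite{RWRank}.

Take a smooth convex function $\alpha$ on $\mathbb R$ with $\alpha(t)=0$ for $t\le\ln2$, with $\alpha'(t)>0$ for $t>\ln 2$, and with $\alpha'(t)=1$ for large $t$. Let $\chi\ge0$ be smooth, compactly supported in $\mathbb C_w$, and equal to $1$ for $|w|\le2$. For $\epsilon>0$ put
$$\phi:=\alpha(\rho)-\rho+\epsilon\chi\,(\operatorname{Im}w)^2.$$
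This is constant near $\infty$, so is smooth on $\mathbb P^1$. The function $\phi+\rho$ is non-negative with zero set $[-1,1]$. By convexity of $\alpha$,
$$\omega_{FS}+dd^c\phi\ \ge\ \alpha'(\rho)\,\omega_{FS}+\epsilon\,dd^c\bigl(\chi\,(\operatorname{Im}w)^2\bigr).$$
Where $|w|<2$, the first term on the right is semipositive and the second is strictly positive. On the remaining compact part of $\mathbb P^1$ the first term is strictly positive, and so is the sum once $\epsilon$ is small. This completes the proof of Theorem \ref{thm:imprecise}.

\section{Discussion}\label{sec:discussion}

\subsection{Where did the Riemann map go?}
We are free to take for $g$ a conformal map of $\mathbb P^1\setminus\gamma$ onto $\mathbb D$ with $g(\infty)=0$. Then $|g|$ extends continuously by the value $1$ on $\gamma$, and the two parts of Proposition \ref{prop:max} together give
$$\Phi=-\rho\quad\text{on}\quad\{(w,\tau):0<|\tau|<|g(w/\tau)|\}.$$
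This is exactly the open set found in \cite{RWRank}. It meets every fibre over $0<|\tau|<1$, so our argument recovers that conclusion as well.

For this choice of $g$, the harmonic disc used in \cite{RWRank} becomes, after their change of variables, our curve $x\mapsto(\lambda g(x)x,\lambda g(x))$ in the limiting case $\lambda=1$. Its boundary lies over $\partial\mathbb D$, which requires $|g|\to1$ along $\gamma$. Part (i) of Proposition \ref{prop:max} removes this requirement. That is why any bounded $g$ is good enough, and also why $\lambda$ may range over a disc, so that the curves themselves sweep out an open set.

\subsection{Extensions and Questions}
The proof of Theorem \ref{thm:precise} used the arc only through a non-zero holomorphic function $g\colon\mathbb P^1\setminus\gamma\to\mathbb D$ vanishing at $\infty$. So $\gamma$ can be replaced by any compact set of positive analytic capacity.

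When $\gamma$ is a real segment centred at the origin one can do without $g$, since the boundaries of the discs $w=a+\bar a\tau^2$ have $w/\tau$ real. These discs make sense in any dimension and can be taken as small as we like, which leads to the following.

\begin{theorem}\label{thm:general}
Let $(X,\omega)$ be a compact K\"ahler manifold and $p\in X$. There is a smooth family of K\"ahler potentials $(\phi_\tau)_{\tau\in\partial\mathbb D}$ such that $\pi^*\omega+dd^c\Phi$ vanishes identically on an open neighbourhood of $\{p\}\times\mathbb D$.
\end{theorem}

\begin{proof}
Take coordinates $w\in\mathbb C^n$ on a ball $B$ centred at $p$, and now let $\rho$ denote a potential for $\omega$ on $B$. After subtracting the pluriharmonic part of its second order Taylor polynomial and shrinking $B$, we have $\rho(0)=0$ and $\rho\ge c|w|^2$ with $c>0$. Fix $r>0$ so small that $\{\rho\le3r\}$ is compact in $B$. Let $\alpha$ be smooth and convex, with $\alpha=0$ on $(-\infty,r]$, with $\alpha'>0$ on $(r,\infty)$, and with $\alpha'=1$ on $[3r,\infty)$. Let $\chi\ge0$ be smooth, compactly supported in $B$, and equal to $1$ on $\{\rho\le2r\}$. Set
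$$\psi:=\alpha(\rho)-\rho,\qquad\phi_\tau:=\psi+\epsilon\chi\,|\operatorname{Im}(\bar\tau w)|^2,$$
both extended by a constant outside $B$.

On $B$ we have $\omega+dd^c\psi\ge\alpha'(\rho)\omega$. So $\omega+dd^c\psi$ is semipositive on $X$, and strictly positive on the compact set $X\setminus\{\rho<2r\}$. On $\{\rho<2r\}$ the term added to $\psi$ contributes $\frac\epsilon2dd^c|w|^2>0$. Hence every $\phi_\tau$ is a K\"ahler potential when $\epsilon>0$ is small. Moreover $\psi$ is a subsolution, so $\Phi\ge\psi$.

Choose $\delta>0$ with $\{|w|\le2\delta\}\subset\{\rho<r\}$, so that $\psi=-\rho$ on this ball. For $a\in\mathbb C^n$ with $|a|<\delta$, consider the holomorphic disc
$$\tau\mapsto(a+\bar a\tau^2,\ \tau).$$
Along it $\Phi+\rho$ is subharmonic and non-negative. When $|\tau|=1$ the vector $\bar\tau w=a\bar\tau+\bar a\tau$ is real, so $\Phi+\rho$ vanishes on the boundary of the disc, and therefore on the whole disc. For $|\tau|<1$, the equation $w=a+\bar a\tau^2$ is equivalent to $a=(w-\bar w\tau^2)/(1-|\tau|^4)$. The discs thus fill the open set
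$$\{(w,\tau)\in\mathbb C^n\times\mathbb D:\ |w-\bar w\tau^2|<\delta(1-|\tau|^4)\},$$
which contains $\{p\}\times\mathbb D$. On this set $\Phi=-\rho$, and so $\pi^*\omega+dd^c\Phi=0$.
\end{proof}

Both of our examples are built from cut-off functions, and we do not know whether this can be avoided.

\begin{question}
Can a solution to \eqref{eq:hmae} be completely degenerate on a non-empty open set when $\omega$ and the family of K\"ahler potentials $(\phi_\tau)$ are real analytic?
\end{question}

\end{document}
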